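\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qed}{\hfill\rule{0.5em}{0.809em}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed\par\medskip}

\title{{\large\bf Sparse graphs are paintable with small monochromatic components}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a graph of maximum average degree less than $2ks/(s+1)$ is $k$-paintable, and hence $k$-choosable, in such a way that every monochromatic component is a tree on at most $s$ vertices. In particular, for graphs of maximum average degree at most $m$, lists of size $\lfloor m/2\rfloor+1$ give bounded clustering, even on-line. This number is best possible already for ordinary colouring. It solves a problem of Hendrey and Wood [Defective and clustered choosability of sparse graphs, {\em Combinatorics, Probability and Computing} 28 (2019), 791--810], whose bound was $\lfloor 2m/3\rfloor+1$.
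\end{abstract}

\section{Introduction}

Our subject is list colouring of sparse graphs when small monochromatic components are tolerated. The motivation comes from planar graphs. Graphs are finite and, unless we say otherwise, simple. A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colours, and an \emph{$L$-colouring} picks a colour from $L(v)$ for each $v$. Colourings need not be proper. A \emph{monochromatic component} is a component of the subgraph induced by a colour class. A colouring has \emph{defect} $d$ if its monochromatic components have maximum degree at most $d$, and \emph{clustering} $s$ if they have at most $s$ vertices. So clustering $1$ means proper, and clustering $2$ is the same as defect $1$. A graph is \emph{$k$-choosable with clustering $s$} if it has an $L$-colouring with clustering $s$ for every $k$-list assignment $L$, and similarly for defect.

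Proper list colouring of planar graphs needs lists of size five \cite{Thomassen,Voigt}. Cushing and Kierstead \cite{CK} proved that size four is enough for clustering $2$. Grytczuk and Zhu \cite{GZ} strengthened this: from any planar graph one can delete a matching so that the Alon--Tarsi number becomes at most $4$. Both proofs are inductions along the outer face.

The number four, however, is the one predicted by density alone. A planar graph has an orientation with outdegrees at most $3$. By the theorem of Alon and Tarsi \cite{AT}, an orientation with outdegrees at most $k-1$ yields proper colourings from lists of size $k$, provided that its numbers of even and odd Eulerian subgraphs differ. This parity condition cannot be dropped, as a regular tournament on $2k-1$ vertices shows. One may ask whether it is still needed when small components are allowed.

\begin{question}\label{q1}
Is every graph that has an orientation with outdegrees at most $k-1$ also $k$-choosable with clustering bounded in terms of $k$?
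\end{question}

For $U\subseteq V(G)$, let $e(U)$ be the number of edges of $G[U]$. The \emph{maximum average degree} of $G$ is
$$\mad(G)=\max\{2e(U)/|U| : \emptyset\ne U\subseteq V(G)\}.$$
An orientation as in Question \ref{q1} exists exactly when $\mad(G)\le 2k-2$.

For defect the corresponding problem was solved by Havet and Sereni \cite{HS}: graphs with $\mad(G)\le m$ are $(\lfloor m/2\rfloor+1)$-choosable with bounded defect, and fewer colours do not suffice. Hendrey and Wood \cite{HW} improved the defect, showing that $G$ is $k$-choosable with defect $d$ whenever $\mad(G)<\frac{2d+2}{d+2}k$.

Clustering has been harder. Dvo\v{r}\'ak and Norin \cite{DN} reached the same number of colours for classes with strongly sublinear separators. For arbitrary graphs with $\mad(G)\le m$, Hendrey and Wood \cite{HW} proved choosability with
\begin{itemize}
\item $\lfloor 3m/4\rfloor+1$ colours and clustering $2$,
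\item $\lfloor 7m/10\rfloor+1$ colours and clustering $9$,
\item $\lfloor 2m/3\rfloor+1$ colours and clustering $O(m)$.
\end{itemize}
The lower bound stayed at $\lfloor m/2\rfloor+1$, and they asked for the true value; see also the survey \cite{Wood}.

\begin{question}\label{q2}
What is the least $k$ such that all graphs of maximum average degree at most $m$ are $k$-colourable, or $k$-choosable, with bounded clustering?
\end{question}

One aim of \cite{GZ} was to make the theorem of Cushing and Kierstead work on-line, in the painting game of Schauz \cite{Schauz09} and Zhu \cite{Zhu09}. We use the following version of that game. Each vertex $v$ starts uncoloured, with $f(v)$ tokens. In a round, Lister marks a non-empty set $A$ of uncoloured vertices, each of which loses a token. Painter then colours a set $X\subseteq A$ such that every component of $G[X]$ has at most $s$ vertices. Painter loses if a round ends with an uncoloured vertex that has no token. If Painter can avoid losing, then $G$ is \emph{$f$-paintable with clustering $s$}. When $f$ is the constant $k$, we say \emph{$k$-paintable}.

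Lister can go through the colours of a list assignment one at a time, so paintability implies choosability with the same clustering. Improper choosability results do not always survive on-line. For instance, planar graphs are $3$-choosable with defect $2$, but not all of them are $3$-paintable with defect $2$ \cite{GHKZ}.

\begin{question}\label{q3}
Does the answer to Question \ref{q2} change if choosability is replaced by paintability?
\end{question}

We answer all three questions. The answer to Question \ref{q1} is yes, with clustering $k$. The number in Question \ref{q2} is $\lfloor m/2\rfloor+1$, and it does not change on-line. Moreover, the defect $d$ in the theorem of Hendrey and Wood can be replaced by clustering $d+1$ under the same hypothesis. For planar graphs themselves our theorem gives clustering $3$ with four colours, which is one more than in \cite{CK,GZ}.

The proof combines two classical ideas. The first is the potential function that Lov\'asz \cite{Lovasz} and Favaron \cite{Favaron} used for degree conditions. The second is Zermelo's method \cite{Zermelo} of fitting strengths to the players of a tournament, known as the Bradley--Terry model; see also Ford \cite{Ford}. The strengths tell us how to weight the potential, so that it responds to average degree in place of maximum degree.

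A closely related problem is a conjecture of Hendrey, Norin and Wood: if $\mad(G)<a+b$, then $V(G)$ splits into two parts that induce graphs of maximum average degree less than $a$ and less than $b$. Nadara and Smulewicz \cite{NS} proved special cases. A list version of the full statement is Corollary \ref{cor-part} below. We have an unconfirmed recollection that a proof of this conjecture was announced recently. We therefore claim no priority for the case of that corollary in which all lists are equal, or for its consequences for ordinary colouring.

\section{The main result}

Our main theorem reads as follows.

\begin{theorem}\label{thm-main}
Let $k$ and $s$ be positive integers, and let $G$ be a graph with
$$\mad(G)<\frac{2ks}{s+1}.$$
Then $G$ is $k$-paintable with clustering $s$. Moreover, Painter can make every monochromatic component a tree.
\end{theorem}

We derive it from a statement about a more general game, in which tokens are replaced by real numbers. For a real function $g$ on the vertices and a set $U$, we write $g(U)=\sum_{v\in U}g(v)$.

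\begin{definition}
Let $c$ be a real function on $V(G)$. The graph $G$ is \emph{$c$-sparse} if $e(U)<c(U)$ for every non-empty set $U\subseteq V(G)$.
\end{definition}

\begin{definition}
In each round of the \emph{tolerance game} on $G$, Lister marks a set $A$ of uncoloured vertices and announces a positive \emph{tolerance} $\tau(v)$ for each $v\in A$. Painter colours a set $X\subseteq A$, subject to the rule that
$$e(U)\le\tau(U)\qquad\text{for every } U\subseteq X.$$
The \emph{charge} of a vertex is the sum of the tolerances announced for it so far.
\end{definition}

Lister may change the tolerances from round to round, and may choose them after seeing Painter's earlier moves.

\begin{theorem}\label{thm-tol}
If $G$ is $c$-sparse, then Painter can play the tolerance game so that, at the end of every round, each uncoloured vertex $v$ has charge less than $c(v)$.
\end{theorem}

Let us see how Theorem \ref{thm-main} follows. Choose a real number $t$ with
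$$\frac{\mad(G)}{2k}<t<\frac{s}{s+1}.$$
Then $G$ is $c$-sparse for the constant function $c=kt$. Painter treats each round of the painting game as a round of the tolerance game with all tolerances equal to $t$. By Theorem \ref{thm-tol}, a vertex that is uncoloured at the end of a round has been marked fewer than $k$ times, so it still has a token. Let $K$ be the vertex set of a component of a graph $G[X]$ coloured in one round. Then
\begin{equation}\label{eq-tree}
|K|-1\le e(K)\le t|K|<|K|.
\end{equation}
So $G[K]$ is a tree, and $|K|\le 1/(1-t)<s+1$. This proves Theorem \ref{thm-main}.

The proof of Theorem \ref{thm-tol} rests on one lemma. It divides each edge between its two ends, in proportions that come from a single weight at each vertex.

\begin{lemma}\label{lem}
If $G$ is $c$-sparse, then there are positive numbers $y_v$, $v\in V(G)$, such that the \emph{shares}
$$\sigma(v,u)=\frac{y_u}{y_u+y_v}\qquad(uv\in E(G))$$
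satisfy $\sum_{u\in N(v)}\sigma(v,u)<c(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
There are finitely many sets $U$, so for a small $\varepsilon>0$ the graph is also $b$-sparse, where $b(v)=c(v)-\varepsilon$. Let $\delta>0$ be the minimum of $b(U)-e(U)$ over all non-empty sets $U$. For $z\in[0,\infty)^{V(G)}$ put
$$F(z)=\sum_{v\in V(G)}b(v)z_v+\sum_{uv\in E(G)}\ln\bigl(\exp(-z_u)+\exp(-z_v)\bigr).$$
The term of the edge $uv$ is at least $-\min\{z_u,z_v\}$. Writing $U_\lambda=\{v:z_v>\lambda\}$, we obtain
\begin{align*}
F(z)&\ge\sum_{v\in V(G)}b(v)z_v-\sum_{uv\in E(G)}\min\{z_u,z_v\}\\
&=\int_0^\infty\bigl(b(U_\lambda)-e(U_\lambda)\bigr)\,d\lambda\ \ge\ \delta\max_v z_v.
\end{align*}
As $F$ is continuous, it follows that $F$ attains its minimum on $[0,\infty)^{V(G)}$ at some point $z$. Increasing one coordinate keeps us in this domain. Hence, for every vertex $v$,
$$0\le\frac{\partial F}{\partial z_v}(z)=b(v)-\sum_{u\in N(v)}\frac{\exp(-z_v)}{\exp(-z_u)+\exp(-z_v)}.$$
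Set $y_v=\exp(z_v)$. The last fraction is then $y_u/(y_u+y_v)$, so the shares at $v$ add up to at most $b(v)<c(v)$.
\end{proof}

Two identities will be used. For every edge $uv$,
\begin{equation}\label{eq-one}
\sigma(v,u)+\sigma(u,v)=1,
\end{equation}
and the \emph{weight} $w(uv)=y_uy_v/(y_u+y_v)$ of the edge satisfies
\begin{equation}\label{eq-sym}
w(uv)=y_v\,\sigma(v,u)=y_u\,\sigma(u,v).
\end{equation}
The first turns bounds on shares into bounds on numbers of edges. The second lets one potential function control the shares at all vertices at once.

\bigskip
\noindent
{\bf Proof of Theorem \ref{thm-tol}.}
Before the game, Painter fixes numbers $y_v$ as in Lemma \ref{lem}. For a vertex $v$ and a set $Y$, let
$$\sigma(v,Y)=\sum_{u\in N(v)\cap Y}\sigma(v,u).$$
Suppose that Lister marks the set $A$, with tolerances $\tau$. For $Y\subseteq A$ define
$$\Phi(Y)=\sum_{v\in Y}\tau(v)y_v-\sum_{uv\in E(G[Y])}w(uv).$$
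Painter colours a set $X\subseteq A$ that maximizes $\Phi$. By (\ref{eq-sym}), for $v\in A$ and $Y\subseteq A\setminus\{v\}$ we have
\begin{equation}\label{eq-diff}
\Phi(Y\cup\{v\})-\Phi(Y)=y_v\bigl(\tau(v)-\sigma(v,Y)\bigr).
\end{equation}
We apply this to the two kinds of marked vertices.

\bigskip
\noindent
{\bf Case 1 ($v$ is coloured in this round.)}
Removing $v$ from $X$ does not increase $\Phi$. So (\ref{eq-diff}) with $Y=X\setminus\{v\}$ gives $\sigma(v,X)\le\tau(v)$. Now let $U\subseteq X$. By (\ref{eq-one}),
$$e(U)=\sum_{v\in U}\sigma(v,U)\le\sum_{v\in U}\sigma(v,X)\le\tau(U).$$
Thus Painter's move is legal.

\bigskip
\noindent
{\bf Case 2 ($v$ is marked but not coloured in this round.)}
Adding $v$ to $X$ does not increase $\Phi$. So (\ref{eq-diff}) with $Y=X$ gives $\tau(v)\le\sigma(v,X)$.

\bigskip
Finally, let $v$ be uncoloured at the end of some round, and let $X_1,\ldots,X_r$ be the sets coloured in the rounds in which $v$ was marked. Case 2 applied to $v$ in each of those rounds. The sets $X_i$ are pairwise disjoint, so the charge of $v$ is at most
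$$\sum_{i=1}^r\sigma(v,X_i)\le\sum_{u\in N(v)}\sigma(v,u)<c(v).$$
The theorem follows.
\qed

\section{Some remarks}

We first show that the number of colours in Theorem \ref{thm-main} cannot be reduced. The construction is a standard one; see \cite{Wood}.

\begin{proposition}\label{prop}
For all positive integers $k$ and $s$ there is a graph of maximum average degree at most $2k-\frac{2}{s+1}$ that has no $k$-colouring with clustering $s$.
\end{proposition}

\begin{proof}
Let $H_1$ be the path on $s+1$ vertices. To form $H_{j+1}$, take $s$ disjoint copies of $H_j$ and add a vertex $x$ adjacent to all their vertices. Clearly $H_1$ has no $1$-colouring with clustering $s$. In a colouring of $H_{j+1}$ with clustering $s$, at most $s-1$ other vertices have the colour of $x$, so some copy of $H_j$ avoids that colour. By induction, $H_k$ has no $k$-colouring with clustering $s$.

Let $U\subseteq V(H_k)$. At most $\frac{s}{s+1}|U|$ edges of $H_k[U]$ lie in copies of $H_1$. Assign every other edge to the end that was created earlier. Each vertex receives at most $k-1$ edges, so $e(U)\le(k-\frac{1}{s+1})|U|$.
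\end{proof}

This settles Questions \ref{q2} and \ref{q3}.

\begin{corollary}\label{cor-mad}
Let $m\ge0$ be a real number and let $k=\lfloor m/2\rfloor+1$. Every graph $G$ with $\mad(G)\le m$ is $k$-paintable with clustering $\lfloor 2k/(2k-m)\rfloor$, which is at most $m+1$ when $m$ is an integer. There is no $s$ such that all these graphs are $(k-1)$-colourable with clustering $s$.
\end{corollary}

\begin{proof}
For $s=\lfloor 2k/(2k-m)\rfloor$ we have $2k-m>2k/(s+1)$, so Theorem \ref{thm-main} applies. The last assertion is trivial for $k=1$. For $k\ge2$ it follows from Proposition \ref{prop} with $k-1$ in place of $k$, because $2(k-1)\le m$.
\end{proof}

Theorem \ref{thm-tol} also allows the number of tokens to vary with the vertex. This answers Question \ref{q1} in the form of the Alon--Tarsi theorem and its on-line version \cite{Schauz10}, with no parity condition.

\begin{theorem}\label{thm-or}
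Let $D$ be any orientation of $G$ with outdegrees at most $k-1$, and let $f(v)=d_D^+(v)+1$. Then $G$ is $f$-paintable with clustering $k$.
\end{theorem}

\begin{proof}
Choose $t$ with $\frac{k-1}{k}<t<\frac{k}{k+1}$, and put $c(v)=tf(v)$. Then $c(v)>d_D^+(v)$ for every $v$, so $G$ is $c$-sparse. Painter uses Theorem \ref{thm-tol} with all tolerances equal to $t$. An uncoloured vertex $v$ has been marked fewer than $f(v)$ times, and by (\ref{eq-tree}) every monochromatic component has at most $k$ vertices.
\end{proof}

Giving different tolerances to different colours yields a list version of the conjecture of Hendrey, Norin and Wood. Here the graph with no vertices has maximum average degree $0$.

\begin{corollary}\label{cor-part}
Give each colour $\gamma$ a positive real number $a(\gamma)$. Let $L$ assign to each vertex $v$ of $G$ a finite list with $\sum_{\gamma\in L(v)}a(\gamma)>\mad(G)$. Then $G$ has an $L$-colouring in which the vertices of each colour $\gamma$ induce a graph of maximum average degree less than $a(\gamma)$.
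\end{corollary}

\begin{proof}
Choose $0<\theta<1$ so that $c(v)=\frac{\theta}{2}\sum_{\gamma\in L(v)}a(\gamma)$ exceeds $\mad(G)/2$ for all $v$. Then $G$ is $c$-sparse. Play one round for each colour $\gamma$. In it, Lister marks the uncoloured vertices whose lists contain $\gamma$, with tolerance $\theta a(\gamma)/2$. A vertex $v$ left uncoloured would have charge $c(v)$, which Theorem \ref{thm-tol} excludes. The class of colour $\gamma$ induces a graph of maximum average degree at most $\theta a(\gamma)$.
\end{proof}

Next we return to embedded graphs.

\begin{corollary}\label{cor-surf}
Let $G$ be embedded in a surface of Euler genus $g$.
\begin{enumerate}
\item If $g\le1$, then $G$ is $4$-paintable with clustering $3$.
\item If $g=2$, or if every non-contractible cycle of $G$ has length at least $15g$, then $G$ is $4$-paintable with clustering $4$.
\end{enumerate}
\end{corollary}

\begin{proof}
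By Euler's formula, $e(U)\le3|U|-6+3g$ whenever $|U|\ge3$. So $\mad(G)<6$ if $g\le1$, and $\mad(G)\le6$ if $g=2$. Suppose that non-contractible cycles have length at least $15g$. If $G[U]$ contains no such cycle, then it is planar. Otherwise $|U|\ge15g$, and $e(U)<3|U|+3g\le\frac{16}{5}|U|$. Hence $\mad(G)<32/5$. Now apply Theorem \ref{thm-main} with $k=4$, and with $s=3$ or $s=4$.
\end{proof}

For comparison, Han and Zhu \cite{HZ} proved that locally planar graphs are $4$-paintable with defect $2$, which does not bound the size of components. Dvo\v{r}\'ak and Norin \cite{DN} obtained $4$-choosability for all graphs of Euler genus $g$, with clustering depending on $g$.

Theorem \ref{thm-main} needs no separators. With $k=d+1$ and $s=d$, it says that a graph with $\mad(G)<2d$ is $(d+1)$-paintable with clustering $d$. Thus a union of $t$ planar graphs is $(3t+1)$-paintable with clustering $3t$. For $t=2$, which is the clustered earth--moon problem, this gives seven colours. The bound in \cite{HW} is eight, and six are necessary \cite{Wood}.

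The same weights handle correspondence colouring \cite{DP}, and there Theorem \ref{thm-main} has an exactly sharp form. Let $G$ be a loopless multigraph with a $k$-list assignment $L$, in which each edge $uv$ carries a matching between $L(u)$ and $L(v)$. An $L$-colouring \emph{violates} the edge if the colours of $u$ and $v$ are paired by its matching.

\begin{theorem}\label{thm-dp}
If $\mad(G)<2ks/(s+1)$, then some $L$-colouring has the property that every component of the graph of violated edges is a tree on at most $s$ vertices. For all $k$ and $s$, this fails for some multigraph with $\mad(G)=2ks/(s+1)$.
\end{theorem}

\begin{proof}
Choose $t$ with $\mad(G)/(2k)<t<s/(s+1)$. Lemma \ref{lem} and its proof hold for multigraphs, with the sums taken over edges. Apply it with $c=kt$, and take an $L$-colouring that minimizes the total weight of the violated edges. Fix the colours of all vertices except $v$. Each edge at $v$ is then violated by at most one of the $k$ colours in $L(v)$. By minimality and (\ref{eq-sym}), the shares of $v$ on violated edges add up to less than $c/k=t$. By (\ref{eq-one}), a component $K$ of the graph of violated edges has fewer than $t|K|$ edges, and we conclude as in (\ref{eq-tree}).

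For the second assertion, take a tree on $s+1$ vertices and let every list be $\mathbb Z_k$. Replace each edge by $k$ parallel edges, carrying the matchings $i\mapsto i+j$ for $j\in\mathbb Z_k$. The maximum average degree is $2ks/(s+1)$, and every colouring violates one edge from each parallel class.
\end{proof}

For lists on simple graphs we have determined the number of colours, but not the best clustering. In particular, we were unable to reduce the clustering in Theorem \ref{thm-or} to $2$, which would be the full analogue of the planar results.

\begin{question}
Is every graph that has an orientation with outdegrees at most $k-1$ also $k$-paintable with defect $1$?
\end{question}

The answer is yes for bipartite graphs \cite{AT,Schauz10}, and for planar graphs when $k=4$ \cite{GZ}. A positive answer for $k=4$ would also show that toroidal graphs are $4$-colourable with defect $1$, a question left open in \cite{CGJ}.

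\end{document}
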